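# A short proof of the Khukhro–Shumyatsky theorem on Engel sinks of fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a coprime automorphism of prime order of a finite group $G$. Khukhro and Shumyatsky proved that if all fixed points of $\varphi$ have left (respectively, right) Engel sinks of size at most $m$, then $|G:F_2(G)|$ (respectively, $|G:F(G)|$) is bounded in terms of $m$ alone. We give a short common proof of both results. The soluble case reduces to an orbit count and uses only classical theorems of Thompson, Gaschütz and Clifford.

## 1. Introduction

All groups are finite. Write $[a,{}_nb]=[a,b,\dots,b]$, with $b$ repeated $n$ times. A *left Engel sink* of $g\in G$ is a set that, for each $x\in G$, contains $[x,{}_ng]$ for all large $n$. A *right Engel sink* is defined in the same way using $[g,{}_nx]$. The Fitting series is $F(G)=F_1(G)\le F_2(G)\le\cdots$. *Bounded* always means bounded above in terms of $m$ only.

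**Theorem.** *Let $\varphi$ be an automorphism of $G$ of prime order $p\nmid |G|$, and let $C=C_G(\varphi)$.*

**(a)** *If every element of $C$ has a left or a right Engel sink of size at most $m$, then the metanilpotent normal subgroup $F_2(G)$ has bounded index.*

**(b)** *If every element of $C$ has a right Engel sink of size at most $m$, then the nilpotent normal subgroup $F(G)$ has bounded index.*

### Previous work

Part (a) for left sinks and part (b) are the two main results of Khukhro and Shumyatsky [10, Theorems 1.3 and 1.4]. Theirs is the only proof I know of. After a reduction to soluble groups, it consists of three separate arguments.

1. For left sinks and $p\le m$, it combines the Hartley–Meixner theorem [4] with the structure theorem for groups in which all left sinks are small [8, Theorem 3.1].
2. For left sinks and $p>m$, it analyses $\gamma_\infty(\langle C^G\rangle)$ by induction and by Clifford theory over a splitting field, and then applies [8] again.
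3. For right sinks, it uses critical subgroups, another induction, Baer's theorem, a lemma on Frobenius groups of automorphisms [7], and an iterative construction of a large sink.

Later work does not replace this proof. The paper [11] treats soluble coprime groups of automorphisms $A$, but for $|A|=p$ it bounds only $|G:F_4(G)|$, and the bound depends on $p$. The paper [12] bounds $|G|$ in terms of a sink of one element $g$, provided that $G=[G,g]$.

### What is new

The contribution is a simpler proof. The first two arguments above are replaced by one direct count, Proposition 2, which works for every $p$ and for both kinds of sink. The third is replaced by the three paragraphs proving Proposition 3. There is no induction on the group and no field extension. We use neither the Hartley–Meixner theorem nor any earlier result on Engel sinks.

The proof also allows the two kinds of sink to be mixed in (a), and it gives $|G:F_2(G)|\le 2^{O((\log m)^{12})}$ for soluble $G$.

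Some ideas come from [10]. Diagonal fixed points, and the uniqueness of a $\varphi$-fixed component in an orbit, appear in [10, Lemma 4.2] for $p>m$. The new point is that diagonal fixed points yield a counting inequality valid for all $p$. Sums of fixed vectors from different summands are used in [10, §5]. Our reduction to soluble groups follows [10, §3] and Guralnick–Tracey [3], and is proved in full below. As in [10], that reduction depends on the classification of finite simple groups through a theorem of Wang and Chen.

## 2. Preliminaries

Besides Clifford's theorem and basic properties of the Fitting subgroup, the soluble case uses two results.

* **Thompson** [13]. A group with a fixed-point-free automorphism of prime order is nilpotent.
* **Gaschütz** [5, III.4.2 and III.4.5]. If $G$ is soluble, then $V=F(G)/\Phi(G)$ is a direct sum of irreducible $G$-modules, possibly of different characteristics, and $C_G(V)=F(G)$.

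The reduction to the soluble case uses three more.

* **Wang–Chen** [14]. A group admitting a coprime action with fixed-point subgroup of odd order is soluble.
* **Brauer–Fowler** [2]. The order of a simple group containing an involution is bounded in terms of the order of the centralizer of that involution.
* **Bartels** [1]; see also [6, §9D]. For $X\le G$, the subgroups $Y$ that are conjugate to $X$ in $\langle X,Y\rangle$ generate a subnormal subgroup of $G$.

From now on, $\langle\varphi\rangle$ is a group of prime order $p$ acting, not necessarily faithfully, on a $p'$-group $G$. We put $C=C_G(\varphi)$ and $\ell=\log_2m$, and **we assume throughout that every element of $C$ has a left or a right sink of size at most $m$.**

A $\varphi$-invariant coset of a subgroup of $G$ has size prime to $p$, so it contains an element of $C$. Thus fixed points in $\varphi$-invariant sections lift to $C$, and the hypotheses of (a) and (b) pass to such sections.

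All we need to know about sinks is the following variant of [9, Lemma 3.2].

**Lemma 1.** *Let $A$ be an abelian subgroup normalized by an element $x$, with $[A,x]=A$.*

(i) *If $[g,x]\in A$, then $[g,x]$ lies in every right sink of $g$.*

(ii) *Every left or right sink of $x$ contains $A$.*

*Proof.* The endomorphism $a\mapsto[a,x]$ of $A$ is surjective, so it is a permutation. Hence each $a\in A$ equals $[a,{}_nx]$ for arbitrarily large $n$. This proves (i), and also (ii) for left sinks.

For $a\in A$, the element $xa$ acts on $A$ as $x$ does. By (i), every right sink of $x$ contains $[x,xa]=[a,x]^{-1}$, and these elements exhaust $A$. ∎

When $G$ is soluble, we regard $V=F(G)/\Phi(G)$ as an additive right $G\langle\varphi\rangle$-module. If $X\le F_2(G)$, then $XF(G)$ is subnormal in $G$, so $V$ is a completely reducible $X$-module by Clifford's theorem. In particular,

$$V=C_V(X)\oplus[V,X]\quad\text{and}\quad [V,X,X]=[V,X]\qquad\text{for all }X\le F_2(G).\tag{1}$$

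## 3. The main step

**Proposition 2.** *Suppose that $G$ is soluble and $C\le F_2(G)$. Then $G$ has a $\varphi$-invariant normal subgroup $N\ge F(G)$ of bounded index such that $C\cap N\le F(G)$.*

*Proof.* Let $M=\langle C^G\rangle\le F_2(G)$. Then $M$ induces a nilpotent group on $V$. By (1) and Lemma 1(ii), applied in $G/\Phi(G)$,

$$|[V,x]|\le m\quad\text{whenever $x$ is conjugate to an element of $C$.}\tag{2}$$

Let $\Omega$ be the set of homogeneous components of the $M$-module $[V,M]$. Put

$$\Delta=\{W\in\Omega:[W,C]\ne0\},\qquad d=|\Delta|,\qquad K=G/M,\qquad \Gamma=K\rtimes\langle\varphi\rangle .$$

The group $\Gamma$ permutes $\Omega$, the subset $\Delta$ is $\varphi$-invariant, and $C_K(\varphi)=1$. Every $\Gamma$-orbit meets $\Delta$, because $M=\langle C^G\rangle$ acts nontrivially on every member of $\Omega$. We bound $|[V,M]|$ in three steps.

**Step 1: $|W|\le m^2$ for every $W\in\Omega$.**

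The group $\bar M=M/C_M(W)$ is nontrivial and nilpotent. By (2), it is generated by elements $x$ with $|[W,x]|\le m$.

If $\bar M$ is abelian, let $z\neq1$ be one of these generators. Otherwise take $y\in Z_2(\bar M)\setminus Z(\bar M)$ and a generator $x$ not commuting with $y$, and let $z=[x,y]=x^{-1}x^y$. Then $[W,z]\le[W,x]+[W,x^y]$.

In both cases $z$ is a nontrivial central element with $|[W,z]|\le m^2$. Since $W$ is homogeneous, $[U,z]$ is a nonzero submodule of each irreducible summand $U$ of $W$. Hence $W=[W,z]$.

**Step 2: $d\le2\ell$.**

For each $W\in\Delta$, at least half of the elements of $C$ act nontrivially on $W$. So some $c\in C$ acts nontrivially on at least $d/2$ components, and $2^{d/2}\le|[V,c]|\le m$.

**Step 3: $|\Omega|\le d^2$.**

*Claim. If $W\in\Delta$ and $g\in K$, then at least one of the elements*

$$g,\quad g\varphi g^{-1},\quad g\varphi^2g^{-1},\quad\dots,\quad g\varphi^{p-1}g^{-1}\tag{3}$$

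*maps $W$ to a member of $\Delta$.*

To prove this, lift $g$ to $G$ and put $U_i=Wg\varphi^i$ for $0\le i<p$. Suppose that $U_ig^{-1}\notin\Delta$ for all $i\ne0$. We must show that $U_0\in\Delta$.

Choose $c\in C$ acting nontrivially on $W$. Then $x=c^g\in M$ acts nontrivially on $U_0$ and trivially on $U_1,\dots,U_{p-1}$. Thus $x^{\varphi^j}$ acts trivially on $U_i$ whenever $i\ne j$. It follows that

$$y=x\,x^{\varphi}\cdots x^{\varphi^{p-1}}$$

and $y^\varphi$ both act on each $U_i$ as $x^{\varphi^i}$ does. So $\varphi$ fixes the image of $y$ in the $\varphi$-invariant section $M/C_M(U_0+\dots+U_{p-1})$. This image lifts to an element of $C$, which acts on $U_0$ as $x$ does. Hence $U_0\in\Delta$, proving the claim.

Since $C_K(\varphi^i)=1$ for $0<i<p$, the lists (3) for different $g\in K$ are disjoint. Therefore at least $|K|=|\Gamma|/p$ elements of $\Gamma$ map a given $W\in\Delta$ into $\Delta$. In other words, $\Delta$ contains at least a proportion $1/p$ of the orbit of $W$. As every orbit meets $\Delta$, we obtain

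$$|\Omega|\le pd.$$

If $\varphi$ moves some member of $\Delta$, then $p\le d$ and Step 3 follows.

Suppose instead that $\varphi$ fixes every member of $\Delta$, and let $W\in\Delta$. Then $W$ is the only $\varphi$-fixed member of its orbit $W\Gamma=WK$. Indeed, if $Wg$ is fixed, then the coset $\{k\in K:Wk=Wg\}$ is $\varphi$-invariant, so it meets $C_K(\varphi)=1$ and $Wg=W$. In particular, $W\Gamma\cap\Delta=\{W\}$.

For each $g\in K$, the claim now gives either $Wg=W$, or $Wg\varphi^i=Wg$ for some $0<i<p$. In the latter case $Wg$ is $\varphi$-fixed, so again $Wg=W$. Thus $\Omega=\Delta$, which completes Step 3.

**Conclusion.** The three steps give

$$|[V,M]|\le m^{2d^2}\le2^{8\ell^3}.\tag{4}$$

Hence $N=C_G([V,M])$ is a $\varphi$-invariant normal subgroup of bounded index containing $F(G)$. Since $C\le M$, the subgroup $C\cap N$ centralizes both summands of $V=C_V(M)\oplus[V,M]$. So $C\cap N\le C_G(V)=F(G)$. ∎

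## 4. Right sinks

**Proposition 3.** *Suppose that $C\le F(G)$ and that every element of $C$ has a right sink of size at most $m$. Then $|G:F(G)|\le m!$.*

*Proof.* The action of $\varphi$ on $K=G/F(G)$ is fixed-point-free, so $G=F_2(G)$ by Thompson's theorem. Thus $K$ acts faithfully on $V$, and (1) holds for all subgroups of $G$. Let $v\in C_V(\varphi)$. By Lemma 1(i) with $A=[V,x]$, every right sink of $v$ in $G/\Phi(G)$ contains $[v,x]=vx-v$ for all $x\in G$. Hence the orbit $vK$ has at most $m$ elements. The kernel $L(v)$ of the action of $K$ on this orbit is a $\varphi$-invariant normal subgroup of index at most $m!$.

Choose $v\in C_V(\varphi)$ with $L=L(v)$ of least order. Both summands of $V=C_V(L)\oplus[V,L]$ are $K\langle\varphi\rangle$-invariant, and $v$ lies in the first. If $w\in[V,L]$ is fixed by $\varphi$, it follows that $L(v+w)=L\cap L(w)$. Minimality gives $L\le L(w)$, so $w\in C_V(L)\cap[V,L]=0$.

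Thus $\varphi$ is fixed-point-free on $[V,L]\rtimes L$, which is nilpotent by Thompson's theorem. Since $[V,L,L]=[V,L]$, this forces $[V,L]=0$. Hence $L=1$ and $|K|\le m!$. ∎

## 5. The soluble radical

**Proposition 4.** *The soluble radical $R$ of $G$ has bounded index.*

*Proof.* We may assume that $R=1\ne G$. The socle $S=S_1\times\dots\times S_n$ is a product of nonabelian simple groups, and $G$ embeds in $\operatorname{Aut}S$. So it suffices to bound $|S|$.

By the Wang–Chen theorem, the product of the factors in any $\varphi$-orbit contains an involution from $C$. This involution projects nontrivially to every factor in the orbit. Multiplying over the orbits gives an element $t=t_1\cdots t_n\in C$ in which each $t_i\in S_i$ is an involution.

Let $J$ be the set of elements of odd order in $S$ that are inverted by $t$. Lemma 1(ii), applied to $A=\langle a\rangle$ for each $a\in J$, gives $|J|\le m$.

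If an involution $s\in S$ is conjugate to $t$ in the dihedral group $\langle s,t\rangle$, then $ts$ has odd order, so $s\in tJ$. By Bartels' theorem, $\langle t,J\rangle$ contains a subnormal subgroup of $S$ containing $t$. Subnormal subgroups of $S$ are products of some of the $S_i$, so $\langle t,J\rangle=S$.

Since $Z(S)=1$, the group $C_S(t)$ therefore acts faithfully on $J$. Thus $\prod_i|C_{S_i}(t_i)|\le m!$. This gives $2^n\le m!$, and it bounds each $|S_i|$ by the Brauer–Fowler theorem. ∎

## 6. Proof of the Theorem

Write $F_i=F_i(G)=F_i(R)$. We apply Proposition 2 twice.

First apply it to the metanilpotent group $F_3/F_1$, whose Fitting subgroup is $F_2/F_1$. We obtain a $\varphi$-invariant subgroup $H\trianglelefteq F_3$ of bounded index, with $F_2\le H$ and

$$C\cap H\le F_2\le F_2(H).$$

Next apply it to $H$, whose Fitting subgroup is $F_1$. We obtain a $\varphi$-invariant subgroup $N\trianglelefteq H$ of bounded index, with $F_1\le N$ and

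$$C\cap N\le F_1.$$

By Thompson's theorem, $N/F_1$ is nilpotent. It is also subnormal in $G/F_1$, so $N\le F_2$. Hence $|F_3:F_2|$ is bounded.

The Fitting subgroup $F_3/F_2$ of the soluble group $R/F_2$ contains its own centralizer, so $|R:F_3|\le|\operatorname{Aut}(F_3/F_2)|$ is bounded. Together with Proposition 4, this bounds $|G:N|$. Since $N\le F_2$, part (a) follows.

Under the hypothesis of (b), Proposition 3 applies to $N$, because $F(N)=F_1$. It gives $|N:F_1|\le m!$, so $|G:F_1|$ is bounded. ∎

## 7. Two remarks

**An explicit bound.** A group of order at most $2^b$ has at most $2^{b^2}$ automorphisms. By (4), the index in Proposition 2 is therefore at most $2^{64\ell^6}$. For soluble $G$, Section 6 gives

$$|G:F_2(G)|\le2^{a+a^2},\qquad a=128(\log_2m)^6,$$

and in case (b) also $|G:F(G)|\le m!\,2^{a+a^2}$.

**Coprimality is necessary.** The introduction of [10] leaves open whether the condition $p\nmid|G|$ can be dropped. It cannot, even for $m=1$.

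For (a), let $G$ be the regular wreath product $(\mathbb Z/p\mathbb Z)\wr S$, with $S$ nonabelian simple. Let $\varphi$ be conjugation by a generator of one coordinate of the base group. Then $C$ is the base group. It is abelian and normal, so its elements have left sink $\{1\}$. However, $|G:F_2(G)|=|S|$.

For (b), let $G=\mathrm{SL}_2(3)^n$, and let $\varphi$ act on each factor as conjugation by $\operatorname{diag}(1,-1)$. Then $\varphi$ has order $2$ and $C=Z(G)$, so the elements of $C$ have right sink $\{1\}$. However, $|G:F(G)|=3^n$.
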